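# On the spectra of Hill operators with entire potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hill operator with a complex-valued potential. We prove that it is isospectral to an operator with an entire potential if and only if its spectral gaps decay faster than any geometric progression, and we find the exact analogue for a strip. In particular, there are entire potentials with spectrum $[0,\infty)$ that are not of Gasymov type. This disproves a conjecture of Papanicolaou.

The subject of this paper is the Hill operator
$$Lu=-u''+q(x)u, \tag{1}$$
where $q=\sum \hat q_ne^{2inx}$ is a complex-valued $\pi$-periodic function of the class $L_2(0,\pi)$. Our aim is to determine which spectra occur for entire potentials and, more generally, for potentials holomorphic in a given strip. Gasymov [1] found that operator (1) on the line has spectrum $[0,\infty)$ if $q$ contains only positive or only negative frequencies. Papanicolaou [2] conjectured that no other entire potential has this spectrum. Theorem 1 below solves the general problem, and Theorem 2 shows that the conjecture is false.

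The approach has a parallel in Makin's study [3] of regular but not strongly regular boundary conditions. There the eigenvalues form close pairs, which are analysed by refined asymptotics of the characteristic determinant. The coupling between the root functions of a pair can be much stronger than the distance between its eigenvalues. In [3] this disproportion is caused by the boundary conditions and destroys the basis property. Here we produce it by means of the potential. It lets us choose the high Fourier coefficients of one sign almost freely while the spectrum stays fixed. Treating the two signs alternately, we push the singularities of the potential to infinity.

Put $\|q\|^2=\sum|\hat q_n|^2$, $\lambda=k^2$ and $E=e^{\pi|\operatorname{Im}k|}$. Let $c(x,\lambda)$ and $s(x,\lambda)$ solve $Lu=\lambda u$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. These functions are entire in $\lambda$ and $q$. For $|k|\ge1$ and $0\le x\le\pi$, uniformly on bounded sets of potentials [4, Ch. 1],
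$$c=\cos kx+O\Big(\frac E{|k|}\Big),\qquad s=\frac{\sin kx}{k}+O\Big(\frac E{|k|^2}\Big),\qquad s'=\cos kx+O\Big(\frac E{|k|}\Big). \tag{2}$$
One more iteration of the integral equations for $c$ and $s$ gives the following formula for the discriminant $\Delta_q(\lambda)=c(\pi,\lambda)+s'(\pi,\lambda)$:
$$\Delta_q(\lambda)=2\cos\pi k+\pi\hat q_0\frac{\sin\pi k}{k}+O\Big(\frac E{|k|^2}\Big). \tag{3}$$
The oscillatory integrals of $q$ cancel in the second term, as they do in [3, formula (20)] when $A_{14}=A_{23}$.

We write $\operatorname{Iso}(V)=\{q:\Delta_q\equiv\Delta_V\}$. This set is closed in $L_2(0,\pi)$ and is invariant under the reflection $x\mapsto-x$. Let $\Gamma_n$ be the circle $|\lambda-n^2|=n/2$. By (3), for large $n$,
$$C^{-1}\le|\Delta_q(\lambda)-2(-1)^n|\le C\qquad(\lambda\in\Gamma_n). \tag{4}$$
By Rouché's theorem, $\Delta_q-2(-1)^n$ has exactly two zeros $\lambda_n^\pm$ inside $\Gamma_n$. They are periodic eigenvalues for even $n$ and antiperiodic eigenvalues for odd $n$. The gap $\gamma_n=\lambda_n^+-\lambda_n^-$ is defined up to sign.

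For $a,b\ge0$ put $w_n=e^{2an}$ and $w_{-n}=e^{2bn}$ $(n\ge0)$. Let $H(a,b)$ be the Hilbert space of potentials with finite norm
$$\|q\|_{a,b}^2=\sum w_n^2|\hat q_n|^2 .$$
Its elements are holomorphic for $-a<\operatorname{Im}x<b$, and $H(0,0)=L_2(0,\pi)$. The translate $q_t=q(\cdot+t)$ satisfies $\|q_t\|\le\|q\|_{a,b}$ for $-a\le\operatorname{Im}t\le b$.

We first describe a single pair of eigenvalues. Reductions to a $2\times2$ matrix are standard [5–7]. We need a version in which $\gamma_n^2$ factors exactly.

**Lemma 1.** *For every $R>0$ there are constants $n_0$, $C$ and holomorphic functions $\xi_n(q)$, $\eta_n(q)$, $n>n_0$, on the ball $\|q\|<R$ such that*
$$|\lambda_n^\pm-n^2|\le C,\qquad \gamma_n^2=4\xi_n\eta_n. \tag{5}$$
*If $\|q\|_{a,b}<R$, then*
$$|w_n(\xi_n-\hat q_n)|\le C/n,\qquad |w_{-n}(\eta_n-\hat q_{-n})|\le C/n. \tag{6}$$

Proof. Consider $L$ and $L_0=-d^2/dx^2$ on $(0,\pi)$, with periodic conditions for even $n$ and antiperiodic conditions for odd $n$. The eigenfunctions of $L_0$ are $e_j=e^{ijx}$, $j\equiv n \pmod 2$. On $\Gamma_n$ we have $\sum_j|\lambda-j^2|^{-2}\le Cn^{-2}$. Hence $(L_0-\lambda)^{-1}$ maps $L_2$ into $L_\infty$ with norm $O(1/n)$, and the two resolvents differ by $O(n^{-2})$. The Riesz projections $P$ and $P_0$ for the contour $\Gamma_n$ therefore satisfy $\|P-P_0\|\le C/n$.

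Let $\mathcal E$ be the span of $e_n$ and $e_{-n}$, and let $B=P_0P|_{\mathcal E}=I+O(1/n)$. As in [8], put $U=PB^{-1/2}$. This operator maps $\mathcal E$ onto the range of $P$, and its inverse is $B^{-1/2}P_0$. Since $P_0(L_0-n^2)=0$ and $\|P_0q\|\le C\|q\|$, we obtain
$$X:=U^{-1}(L-n^2)U=B^{-1/2}P_0\,q\,PB^{-1/2}=P_0\,q|_{\mathcal E}+O(1/n).$$
The operators $L$, $P$, $P_0$ are symmetric with respect to the bilinear form $\int_0^\pi fg\,dx$, and hence so are $B$ and $X$. This symmetry means that the diagonal entries of $X$ in the basis $e_n,e_{-n}$ are equal:
$$X=\begin{pmatrix}\alpha_n&\xi_n\\ \eta_n&\alpha_n\end{pmatrix}
=\begin{pmatrix}\hat q_0&\hat q_n\\ \hat q_{-n}&\hat q_0\end{pmatrix}+O(1/n). \tag{7}$$
The entries are holomorphic in $q$, and $\lambda_n^\pm=n^2+\alpha_n\pm\sqrt{\xi_n\eta_n}$. This gives (5), and also (6) for $a=b=0$.

The construction commutes with real translations, so that
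$$\xi_n(q_t)=e^{2int}\xi_n(q),\qquad \eta_n(q_t)=e^{-2int}\eta_n(q).$$
If $q$ is a trigonometric polynomial with $\|q\|_{a,b}<R$, these identities extend analytically to $-a\le\operatorname{Im}t\le b$. Applying (7) to $q_{-ia}$ and $q_{ib}$, we get (6). The general case follows by continuity. Lemma 1 is proved.

By Cauchy's inequality, on the ball $\|q\|_{a,b}<R-1$ the two weighted differences in (6) are Lipschitz functions of $q\in H(a,b)$ with constant $C/n$.

The low part of the spectrum will be controlled by Dirichlet data. Fix a potential $V$. Let $S(\lambda)$ be the function $s(\pi,\lambda)$ for $V$, and let $\mu_1,\mu_2,\dots$ be its zeros, repeated according to multiplicity. It is known [4, Ch. 2] that $\mu_n=n^2+O(1)$, that $\mu_n$ is simple for large $n$, and that for large $n$ and $j$
$$|\dot S(\mu_n)|\ge C^{-1}n^{-2},\qquad |S(\lambda)|\ge C^{-1}E/|k|\quad\text{for } |k|=j+\tfrac12. \tag{8}$$
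Here the dot denotes $d/d\lambda$.

Put $\Pi_N(\lambda)=\prod_{n\le N}(\lambda-\mu_n)$. For an arbitrary potential $q$, divide the entire functions $s(\pi,\cdot)$ and $s'(\pi,\cdot)$ belonging to $q$ by $\Pi_N$. Let $G_N(q)\in\mathbb C^{2N+1}$ consist of $\hat q_0$ and the coefficients of the two remainders. The map $G_N$ is holomorphic.

**Lemma 2.** *Let $R>\|V\|$, and let $N$ be sufficiently large, depending on $V$ and $R$. If $\|q\|<R$, $G_N(q)=G_N(V)$ and $\gamma_n(q)^2=\gamma_n(V)^2$ for all $n>N$, then $q\in\operatorname{Iso}(V)$.*

Proof. Put $D=\Delta_q-\Delta_V$. For both potentials $s(\pi,\cdot)$ is divisible by $\Pi_N$. The identity $cs'-c's=1$ then shows that $c(\pi,\cdot)$ is the inverse of $s'(\pi,\cdot)$ modulo $\Pi_N$. Consequently $D$ is divisible by $\Pi_N$. The mean values of $q$ and $V$ agree, so (3) gives $D=O(E/|k|^2)$.

Let $m_n=\max_{\Gamma_n}|D|$; thus $m_n=O(n^{-2})$. We claim that
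$$|D(\mu_n)|\le Cm_n/n\qquad(n>N), \tag{9}$$
where $C$ depends only on $V$ and $R$. Write
$$\Delta_V-2(-1)^n=fp,\qquad \Delta_q-2(-1)^n=\tilde f\tilde p,$$
$$p=(\lambda-\tau)^2-\gamma_n^2/4,\qquad \tilde p=(\lambda-\tilde\tau)^2-\gamma_n^2/4,$$
where $\tau$ and $\tilde\tau$ are the midpoints of the two pairs. By (4) and (5), $|p|$ and $|\tilde p|$ are of exact order $n^2$ on $\Gamma_n$, and $|f|\le Cn^{-2}$ on and inside $\Gamma_n$. The argument principle and (4) give
$$2(\tilde\tau-\tau)=-\frac1{2\pi i}\oint_{\Gamma_n}\log\Big(1+\frac{D}{fp}\Big)d\lambda=O(nm_n).$$
We also have the identity
$$D=(\tilde f-f)\tilde p+f\,(\tau-\tilde\tau)(2\lambda-\tau-\tilde\tau).$$
On $\Gamma_n$ it yields $|\tilde f-f|\le Cm_nn^{-2}$, and the maximum principle extends this bound to the interior. At $\lambda=\mu_n$ both $\tilde p$ and $2\lambda-\tau-\tilde\tau$ are bounded, so the same identity gives (9).

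By (8), $D/S$ tends to zero on the circles $|k|=j+\frac12$. Therefore
$$D(\lambda)=S(\lambda)\sum_{n>N}\frac{D(\mu_n)}{\dot S(\mu_n)(\lambda-\mu_n)} .$$
Let $m=\sup_{n>N}nm_n<\infty$. By (8) and (9), $|D(\mu_n)/\dot S(\mu_n)|\le Cm$. For $\lambda\in\Gamma_j$ with $j>N$ we have $|S(\lambda)|\le C/j$, and hence
$$jm_j\le Cm\sum_{n>N}\frac1{(n+j)(1+|n-j|)}\le Cm\,\frac{\log j}{j}.$$
For large $N$ this implies $m\le m/2$. Thus $m=0$ and $D\equiv0$. Lemma 2 is proved.

**Lemma 3.** *Let $V\in H(a,b)$. For all sufficiently large $N$ the map*
$$\Psi_N(q)=\big(G_N(q),\ \{w_n\xi_n(q)\}_{n>N},\ \{w_{-n}\eta_n(q)\}_{n>N}\big)$$
*takes a neighbourhood of $V$ in $H(a,b)$ biholomorphically onto an open subset of $\mathbb C^{2N+1}\times\ell_2\times\ell_2$.*

Proof. By Lemma 1 the map is locally bounded and has holomorphic components, so it is holomorphic. Its differential differs by a Hilbert–Schmidt operator from the isomorphism that sends a function to its weighted Fourier coefficients. It therefore suffices to prove that $d\Psi_N(V)$ is injective.

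Let $z(x,\lambda)$ be the derivative of $s(x,\lambda)$ at $V$ in a direction $\zeta\in L_2$. Then $z''=(V-\lambda)z+\zeta s$ and $z(0)=z'(0)=0$, whence
$$\int_0^\pi\zeta s^2dx=(sz'-s'z)\big|_{x=\pi},\qquad \int_0^\pi\zeta cs\,dx=(cz'-c'z)\big|_{x=\pi}. \tag{10}$$

Suppose that for infinitely many $N$ the kernel contains a function $\zeta^N$ with $\|\zeta^N\|=1$. Its mean value is zero. For $n\le N$ both integrals in (10) vanish at $\lambda=\mu_n$. At this point (2) gives $ns=\sin nx+O(1/n)$ and $c=\cos nx+O(1/n)$, so $|\hat\zeta^N_{\pm n}|\le C/n$. For $n>N$ the same bound follows from Lemma 1 with $a=b=0$. The constant does not depend on $N$. Hence a subsequence of $\zeta^N$ converges in $L_2$ to some $\zeta$ with $\|\zeta\|=1$ and $\hat\zeta_0=0$.

For this $\zeta$ the quotients $z(\pi,\cdot)/S$ and $z'(\pi,\cdot)/S$ are entire. Cauchy's inequality applied to (2) gives $z(\pi,\lambda)=O(E/|k|^2)$ and $z'(\pi,\lambda)=O(E/|k|)$. By (8) and Liouville's theorem, the first quotient is zero and the second is a constant $A$. Now (10) reads
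$$\int_0^\pi\zeta s^2dx=AS^2 .$$
Dividing by $S^2$ and letting $\lambda\to-\infty$, we find that $A=0$.

We finish by Borg's argument [9]. The transformation operator [10, Ch. 1] gives $ks=\sin kx+\int_0^xK(x,t)\sin kt\,dt$ with a continuous kernel. Squaring, we obtain
$$2k^2s^2=1-\cos2kx+\int_0^xK_1(x,t)\cos2kt\,dt$$
with a bounded kernel $K_1$. Since $\hat\zeta_0=0$, the function $\zeta(t)-\int_t^\pi K_1(x,t)\zeta(x)\,dx$ has zero cosine transform and so vanishes. This homogeneous Volterra equation forces $\zeta=0$, a contradiction. Lemma 3 is proved.

The next lemma is the main step. It widens the strip on one side without changing the spectrum.

**Lemma 4.** *Let $V\in H(a,b)$ and $h>0$, and suppose that*
$$\limsup_{n\to\infty}|\gamma_n(V)|^{1/n}<e^{-(a+b+2h)}. \tag{11}$$
*Then for every $\varepsilon>0$ there is $q\in\operatorname{Iso}(V)\cap H(a,b+h)$ with $\|q-V\|_{a,b}<\varepsilon$. Moreover, for all large $n$,*
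$$\hat q_{-n}\ne0,\qquad |\eta_n(q)|\ge n^{-2}e^{-2(b+h)n}. \tag{12}$$

Proof. Take $R=\|V\|_{a,b}+2$ and fix an $N$ for which Lemmas 1–3 apply. Choose $\delta>0$ so that $\Psi_N^{-1}$ is defined and Lipschitz on the ball of radius $\delta$ about $\Psi_N(V)$, with values in the ball $\|q-V\|_{a,b}<\min(\varepsilon,1)$. Put
$$r_n=n^{-1}e^{-2hn},\qquad \rho_n=n^{-2}e^{-2hn},\qquad g_n=\tfrac14w_nw_{-n}\gamma_n(V)^2,$$
$$\phi_n(y)=\frac{g_n\,\bar y}{\max(|y|,\rho_n)^2}\qquad(y\in\mathbb C).$$
Then $\phi_n(0)=0$, and $y\phi_n(y)=g_n$ for $|y|\ge\rho_n$. The Lipschitz constant of $\phi_n$ is at most $|g_n|\rho_n^{-2}$, which tends to zero by (11).

Let $M>\max(N,16)$ be so large that these constants are at most $1$ for $n>M$, and that the coordinates of $\Psi_N(V)$ with $n>M$ form a vector of norm less than $\delta/3$. Given $y=\{y_n\}_{n>M}\in\ell_2$ with $\|y\|\le\delta/3$, define a potential $q(y)$ by
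$$w_n\xi_n(q(y))=\phi_n(y_n),\qquad w_{-n}\eta_n(q(y))=y_n\qquad(n>M),$$
all other coordinates of $\Psi_N(q(y))$ being those of $\Psi_N(V)$. The prescribed point lies within $(1+\sqrt2)\delta/3<\delta$ of $\Psi_N(V)$. So $q(y)$ is well defined, and it is Lipschitz in $y$ with a constant independent of $M$.

Write
$$w_{-n}\widehat{q(y)}_{-n}=y_n+\theta_n(y)\qquad(n>M).$$
By Lemma 1 and the remark after it, both the norm and the Lipschitz constant of $\theta=\{\theta_n\}_{n>M}$ are $O(M^{-1/2})$. Consider the compact set
$$\Omega=\{t=\{t_n\}_{n>M}:\ |t_n|\le r_n\}\subset\ell_2 .$$
Increase $M$ so that $\theta$ has Lipschitz constant at most $1/3$ and $\|t\|+\|\theta(y)\|\le\delta/3$ for all $t\in\Omega$ and all admissible $y$. By the contraction principle, the equation $y+\theta(y)=t$ has a unique solution $y(t)$, and
$$\|y(t)-y(t')-(t-t')\|\le\tfrac12\|t-t'\|. \tag{13}$$

We must choose $t$ so that $|y_n(t)|\ge\rho_n$ for every $n>M$. Give $\Omega$ the product of the normalized area measures on the disks $|t_n|\le r_n$. If $t$ and $t'$ differ only in the $n$th coordinate, then (13) gives
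$$|y_n(t)-y_n(t')|\ge\tfrac12|t_n-t_n'|.$$
Thus, when the other coordinates are fixed, the values of $t_n$ with $|y_n(t)|<\rho_n$ form a set of diameter at most $4\rho_n$. By Fubini's theorem, the set $\{t:|y_n(t)|<\rho_n\}$ has measure at most $16\rho_n^2/r_n^2=16/n^2$. Since $\sum_{n>M}16/n^2<1$, there is a point $t\in\Omega$ such that $|y_n(t)|\ge\rho_n$ and $t_n\ne0$ for all $n>M$.

For $q=q(y(t))$ we have $G_N(q)=G_N(V)$ and $4\xi_n\eta_n=\gamma_n(V)^2$ for every $n>N$. By (5) and Lemma 2, $q\in\operatorname{Iso}(V)$. Finally,
$$0<|\hat q_{-n}|=e^{-2bn}|t_n|\le n^{-1}e^{-2(b+h)n}\qquad(n>M).$$
Hence $q\in H(a,b+h)$, and (12) holds. Lemma 4 is proved.

Reflection gives the same statement with $H(a+h,b)$ in place of $H(a,b+h)$, and with $\hat q_n\ne0$ for all large $n$.

**Theorem 1.** *Let $V\in L_2(0,\pi)$ and $0<T\le\infty$. The set $\operatorname{Iso}(V)$ contains a potential holomorphic in the strip $|\operatorname{Im}x|<T$ if and only if*
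$$\limsup_{n\to\infty}|\gamma_n(V)|^{1/n}\le e^{-2T}. \tag{14}$$
*In that case such potentials are dense in $\operatorname{Iso}(V)$. If, in addition, $V\in H(a,a)$ with $a<T$, they approximate $V$ in the norm of $H(a,a)$. In particular, $\operatorname{Iso}(V)$ contains an entire function if and only if $|\gamma_n(V)|^{1/n}\to0$.*

Proof. A potential holomorphic in the strip belongs to $H(a,a)$ for every $a<T$. By (5) and (6), its gaps satisfy $|\gamma_n|\le C_ae^{-2an}$. This gives (14).

Conversely, assume (14), and let $V\in H(a,a)$ with $0\le a<T$. Fix $\varepsilon>0$ and put $q^0=V$, $a_0=b_0=a$. Suppose that $q^j\in\operatorname{Iso}(V)\cap H(a_j,b_j)$ has been constructed, with $a_j,b_j<T$.

For even $j$ take $h=\min\{1,(T-b_j)/3\}$ and put $a_{j+1}=a_j$, $b_{j+1}=b_j+h$. For odd $j$ interchange the roles of $a_j$ and $b_j$. In both cases $a_j+b_j+2h<2T$, so (11) holds. Lemma 4 or its reflection provides
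$$q^{j+1}\in\operatorname{Iso}(V)\cap H(a_{j+1},b_{j+1}),\qquad \|q^{j+1}-q^j\|_{a_j,b_j}<\varepsilon_j, \tag{15}$$
where $0<\varepsilon_j\le2^{-j-1}\varepsilon$ may be chosen after $q^j$ is known.

The numbers $a_j$ and $b_j$ increase to $T$, and the norms increase with $j$. Hence, for each $i$, the sequence $\{q^j\}_{j\ge i}$ converges in $H(a_i,b_i)$. The limit $q$ is holomorphic for $|\operatorname{Im}x|<T$, belongs to $\operatorname{Iso}(V)$, and satisfies $\|q-V\|_{a,a}<\varepsilon$. Taking $a=0$ and starting from an arbitrary element of $\operatorname{Iso}(V)$, we obtain the density. Theorem 1 is proved.

**Theorem 2.** *The approximating potentials in Theorem 1 can be chosen so that $\hat q_n\neq0$ for infinitely many positive and infinitely many negative $n$. In particular, there is an entire $\pi$-periodic potential of this kind for which operator (1) on the line has spectrum $[0,\infty)$.*

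Proof. By (12) and its reflection, there is an index $n_j>j$ such that $q^{j+1}$ has a nonzero Fourier coefficient with number $-n_j$ if $j$ is even, and with number $n_j$ if $j$ is odd. Choose the subsequent numbers $\varepsilon_i$ in (15) so that their sum is less than half the modulus of this coefficient. Only finitely many restrictions are placed on each $\varepsilon_i$, and all the selected coefficients remain nonzero in the limit.

Now take $V=0$ and $T=\infty$. All gaps vanish, so (14) holds, and we obtain an entire potential with $\Delta_q(\lambda)=2\cos\pi\sqrt\lambda$. The spectrum on the line is the set $\{\lambda:\Delta_q(\lambda)\in[-2,2]\}$ [11], which here is $[0,\infty)$. Theorem 2 is proved.

For the potentials just constructed, the root functions can be made to obey the same alternative as in [3, Theorem 2].

**Theorem 3.** *The potentials in Theorem 2 can be chosen so that each of the periodic and antiperiodic problems has a basis of root functions in $L_2(0,\pi)$ if and only if all but finitely many of its eigenvalues are double.*

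Proof. The subspaces corresponding to the pairs $\lambda_n^\pm$, together with one finite-dimensional subspace for the remaining eigenvalues, form a Riesz basis of subspaces [12]. If the pairs eventually coincide, then, as in [3], orthonormal bases in them combine with the remaining root functions into a Riesz basis.

Suppose that $\gamma_n\ne0$ for infinitely many $n$ of the relevant parity. By (7), the spectral projection of $\lambda_n^+$ takes $Ue_n$ to
$$U\big(\tfrac12e_n+\gamma_n^{-1}\eta_ne_{-n}\big).$$
Since $U$ differs from the inclusion of $\mathcal E$ by $O(1/n)$, the norm of this projection is at least $C^{-1}|\eta_n/\gamma_n|$. For even $j$ we have $b_{j+1}<T$. Hence (12) and (14) show that, for $q^{j+1}$, these norms tend to infinity.

Select one such projection of norm greater than $j$. It depends continuously on the potential, so the inequality survives in the limit if the subsequent $\varepsilon_i$ are small enough. The limiting operator then has rank-one spectral projections of arbitrarily large norm, and its root functions cannot form a basis. Theorem 3 is proved.

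Let us compare these results with earlier work. Trubowitz [13] proved that a real potential is analytic if and only if its gaps decay exponentially. The necessity of (14) is known; see [5–7]. For complex potentials, Tkachenko [14] characterized analyticity in some strip by using the Dirichlet eigenvalues together with the gaps, and related theorems for weighted classes are given in [6, 7].

These converse theorems do not recover the width of the strip from the rate of decay, and for a fixed potential this cannot be done. A real potential with exactly one open gap is, up to an additive constant, a translate of a Lamé potential [15], and so it has poles. Thus even real isospectral deformations do not remove the loss. Theorem 1 shows that complex ones remove it completely. For example, every finite-gap spectrum of a real periodic potential is also the spectrum of an entire complex potential. The discriminants of complex $L_2$ potentials were described by Sansuc and Tkachenko [16], and Theorem 1 singles out those that belong to entire potentials.

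By Borg's theorem [9], the only real periodic potential with spectrum $[0,\infty)$ is zero. The one-sided complex examples are due to Gasymov [1] and were studied further by Guillemin and Uribe [17]. Examples with frequencies of both signs can be obtained from $q=0$ by Darboux transformations, but they have poles and so do not bear on the conjecture of [2]. Theorem 2 gives entire examples and shows that they are dense in $\operatorname{Iso}(0)$. Our construction gives no bound for their growth, and we do not decide whether an example of finite order exists.

**References**

[1] M.G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, Funct. Anal. Appl. **14**, 11–15 (1980).

[2] V.G. Papanicolaou, Periodic Jacobi operators with complex coefficients, J. Spectr. Theory **11**, 781–819 (2021).

[3] A. Makin, On the basis property of the root function systems of regular boundary value problems for the Sturm-Liouville operator, arXiv:math/0603419 (2006).

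[4] J. Pöschel, E. Trubowitz, Inverse Spectral Theory (Academic Press, 1987).

[5] T. Kappeler, B. Mityagin, Estimates for periodic and Dirichlet eigenvalues of the Schrödinger operator, SIAM J. Math. Anal. **33**, 113–152 (2001).

[6] P. Djakov, B. Mityagin, Instability zones of periodic 1-dimensional Schrödinger and Dirac operators, Russian Math. Surveys **61**, 663–766 (2006).

[7] J. Pöschel, Hill's potentials in weighted Sobolev spaces and their spectral gaps, Math. Ann. **349**, 433–458 (2011).

[8] T. Kato, Perturbation Theory for Linear Operators (Springer, 1966).

[9] G. Borg, Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe, Acta Math. **78**, 1–96 (1946).

[10] V.A. Marchenko, Sturm-Liouville Operators and Applications (Birkhäuser, 1986).

[11] F.S. Rofe-Beketov, The spectrum of non-selfadjoint differential operators with periodic coefficients, Soviet Math. Dokl. **4**, 1563–1566 (1963).

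[12] A.A. Shkalikov, On the basis problem of the eigenfunctions of an ordinary differential operator, Russian Math. Surveys **34**, No. 5, 249–250 (1979).

[13] E. Trubowitz, The inverse problem for periodic potentials, Comm. Pure Appl. Math. **30**, 321–337 (1977).

[14] V. Tkachenko, Characterization of Hill operators with analytic potentials, Integral Equations Operator Theory **41**, 360–380 (2001).

[15] H. Hochstadt, On the determination of a Hill's equation from its spectrum, Arch. Rational Mech. Anal. **19**, 353–362 (1965).

[16] J.-J. Sansuc, V. Tkachenko, Spectral parametrization of non-selfadjoint Hill's operators, J. Differential Equations **125**, 366–384 (1996).

[17] V. Guillemin, A. Uribe, Hardy functions and the inverse spectral method, Comm. Partial Differential Equations **8**, 1455–1474 (1983).
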